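\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cat}{\textsc{CAT}}
\newcommand{\size}[1]{\lvert #1\rvert}

\begin{document}

\title{Triangles, squares and translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In 2009 Rena Levitt and Jon McCammond constructed canonical
  geodesics in $\cat(0)$ complexes made of triangles and squares, and
  they showed that these geodesics fellow travel in every periodic
  flat.  In this article we give short self-contained proofs of both
  results.  The first comes from one telescoping curvature sum.  The
  second comes from trapping one canonical geodesic between two
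  translates of another.  This treats all periodic flats at once and
  gives an explicit constant that is linear in the size of the period.
\end{abstract}
\maketitle

\section{Introduction}

Gersten and Short \cite{GeSh90} proved that a compact nonpositively
curved $2$-complex has a biautomatic fundamental group when its cells
are all equilateral triangles or all squares.  Levitt and McCammond
\cite{LeMc12} conjectured that the two shapes can be mixed, and they
proved two main results in this direction.  The first
\cite[Theorem~7.3]{LeMc12} singles out a first step from any vertex
towards any other.  Iterating it defines a canonical family of paths,
the \emph{Gersten-Short geodesics}.  The moves in the statement are
shown in Figure~\ref{fig:moves}.

\begin{thm}[First move]\label{thm:first}
  Let $u$ and $v$ be distinct vertices of a $\cat(0)$ triangle-square
  complex.  At most two edges occur as the first edge of a geodesic
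  from $u$ to $v$.  When two occur, there is exactly one move whose
  sides are both initial segments of geodesics from $u$ to $v$.
\end{thm}

The second \cite[Theorem~10.13]{LeMc12} concerns periodic tilings of
the plane.  We prove it with an explicit constant.

\begin{thm}[Periodic flats]\label{thm:periodic}
  For every potentially periodic triangle-square flat $F$ there is a
  constant $k$ such that any two Gersten-Short geodesics in $F$ that
  start at most $1$ apart and end at most $1$ apart synchronously
  $k$-fellow travel.  One can take $k=24R+36$, where $R$ is the
  covering radius of a lattice of translations preserving $F$.
\end{thm}

Kandybo \cite{Ka24} has since found compact nonpositively curved
triangle-square complexes in whose universal covers these paths do not
fellow travel, and the conjecture itself is recorded as open in
\cite{Oy26}.  The two theorems are quoted in \cite{Ka24}, and we know
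of no earlier proofs apart from the original ones.

In \cite{LeMc12}, Theorem~\ref{thm:first} rests on a straightening
procedure for paths, a proof that intervals are $\cat(0)$, and two
case analyses of the curvature of a disc diagram.  We keep the disc
diagram and the concluding argument about links, and replace the rest
by Proposition~\ref{prop:descent}.  The simplification comes from
measuring curvature against the distance to $v$, which makes the sum
telescope.

The original proof of Theorem~\ref{thm:periodic} sorts the periodic
flats into three types.  For the hardest type it embeds the flat
isometrically in a $4$-dimensional complex and then finds the
approximate shape of a Gersten-Short geodesic.  We need neither the
classification, nor the embedding, nor the shape.  Instead we observe
that the part of a Gersten-Short geodesic between two of its choke
points is again a Gersten-Short geodesic.  In the plane this prevents
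two of them, suitably drawn, from crossing twice, so each is confined
by translates of its neighbors.  Arguments of this kind go back to the
work of Morse \cite{Mo24} and Hedlund \cite{He32} on minimal geodesics
in surfaces, and a local noncrossing property is used in
\cite[Lemma~10.12]{LeMc12} to compare directions.  We also adapt a
sweeping argument from the study of angle-monotone paths by Dehkordi,
Frati and Gudmundsson \cite{DFG15} and by Lubiw and O'Rourke
\cite{LuOR17}.

Section~\ref{sec:diagrams} fixes the terminology and lists the
standard facts we use.  No result of \cite{LeMc12} is assumed.
Sections~\ref{sec:geos} and~\ref{sec:gs} prove
Theorem~\ref{thm:first}, and Sections~\ref{sec:flats}
and~\ref{sec:periodic} prove Theorem~\ref{thm:periodic}.

\section{Complexes and diagrams}\label{sec:diagrams}

We start with the basic objects, following the terminology of
\cite{LeMc12}.

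\begin{defn}[Complexes and paths]
  A \emph{triangle-square complex} is obtained by gluing unit
  equilateral triangles and unit squares, its \emph{cells}, along
  faces by isometries.  We write $d$ for the path metric on the
  $1$-skeleton, and a \emph{geodesic} is a shortest edge path.  A path
  $\alpha$ of length $\size{\alpha}$ is traversed at unit speed from
  time $0$ and is constant outside $[0,\size{\alpha}]$.  Paths
  $\alpha$ and $\beta$ \emph{synchronously $k$-fellow travel} if
  $d(\alpha(t),\beta(t))\leq k$ for all $t$.
\end{defn}

\begin{defn}[Moves]
  A \emph{square move} is a square with two opposite vertices chosen
  as its start and end.  A \emph{triangle-square-triangle move} is a
  straight row of zero or more squares with a triangle attached at
  each end, and it starts and ends at the two tips.  The \emph{sides}
  of a move are the two boundary paths from its start to its end, and
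  its other edges are \emph{rungs}.  These are the length-preserving
  moves of \cite{LeMc12}, and we need no others.
\end{defn}

\begin{figure}[ht]
  \begin{tikzpicture}
    \draw[thick] (0,0)--(.707,.707)--(1.414,0)--(.707,-.707)--cycle;
    \draw[dashed] (0,0)--(1.414,0);
    \fill (0,0) circle (2pt) (1.414,0) circle (2pt);
    \begin{scope}[xshift=2.4cm]
      \draw[thick] (0,0)--(.866,.5)--(1.732,0)--(.866,-.5)--cycle;
      \draw (.866,.5)--(.866,-.5);
      \draw[dashed] (0,0)--(1.732,0);
      \fill (0,0) circle (2pt) (1.732,0) circle (2pt);
    \end{scope}
    \begin{scope}[xshift=5.1cm]
      \draw[thick] (0,0)--(.866,.5)--(2.866,.5)--(3.732,0)
        --(2.866,-.5)--(.866,-.5)--cycle;
      \foreach \x in {.866,1.866,2.866} \draw (\x,.5)--(\x,-.5);
      \draw[dashed] (0,0)--(3.732,0);
      \fill (0,0) circle (2pt) (3.732,0) circle (2pt);
    \end{scope}
  \end{tikzpicture}
  \caption{Three moves, each with the segment joining its start to its
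    end.\label{fig:moves}}
\end{figure}

Let $K$ be a $\cat(0)$ triangle-square complex.  We use the following
standard facts from \cite[Chapters~II.1 and~II.5]{BrHa99}.  The
complex $K$ is simply connected, its cells are embedded, and its
$1$-skeleton has no loops or multiple edges.  The \emph{link} of a
vertex is the graph with one vertex for each incident edge and one
edge for each incident cell, the length of the latter being the angle
of the cell.  Every immersed loop in a link has length at least
$2\pi$.  In particular, \emph{links have no cycles with fewer than
four edges}.

We also use two classical results about diagrams, for which see
\cite{McWi02}.  A \emph{reduced disc diagram} over $K$ is a finite
contractible planar triangle-square complex with a map to $K$ that
sends edges and cells isometrically to edges and cells and is locally
injective on every link.  \emph{Van Kampen's lemma} says that every
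closed edge path in $K$ is the image of the boundary cycle of such a
diagram.  The \emph{Gauss-Bonnet formula} says that a triangle-square
complex $D$ homeomorphic to a closed disc satisfies
\[
  \sum_{z\in\partial D}(\pi-\angle z)+
  \sum_{z\notin\partial D}(2\pi-\angle z)=2\pi,
\]
where $\angle z$ is the angle sum at the vertex $z$.  When $D$ lies in
a reduced disc diagram over $K$, its interior angle sums are at least
$2\pi$, and so
\begin{equation}\label{eq:gb}
  \sum_{z\in\partial D}(\pi-\angle z)\geq 2\pi .
\end{equation}

\section{Geodesics}\label{sec:geos}

This section contains our only curvature computation.  Its outcome is
a mixed form of the triangle and quadrangle conditions of metric graph
theory \cite{Ch00}.

\begin{defn}[Heights]
  Fix a vertex $v$ in a connected complex.  The \emph{height} of a
  vertex $z$ is $h(z)=d(z,v)$.  An edge is \emph{level} if its ends
  have equal heights, and a directed edge or path is \emph{descending}
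  if the height drops by $1$ along each of its edges.  Thus the
  descending paths are the initial segments of geodesics to $v$.  A
  cell containing a level edge $xy$ is \emph{below} $xy$ if its
  remaining vertices have height $h(x)-1$.
\end{defn}

\begin{prop}[Descending cells]\label{prop:descent}
  Let $v$ be a vertex of a $\cat(0)$ triangle-square complex $K$.
  \begin{enumerate}
  \item[(a)] Every level edge $xy$ has a cell below it.
  \item[(b)] Any two distinct descending edges $ux$ and $uy$ lie in a
    common cell, which is either a triangle or a square whose fourth
    vertex has height $h(u)-2$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $\tau$ be the path $xy$ in (a) and the path $xuy$ in (b).  Close
  it up with geodesics from $x$ and $y$ to $v$, and fill the loop with
  a reduced disc diagram $D_0$.  We work in $D_0$, keeping the same
  names on its boundary and measuring heights in its own $1$-skeleton.
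  The map to $K$ does not increase distances, so the vertices of
  $\tau$ have the same heights as in $K$.  It follows that descending
  paths from $x$ or $y$ map to descending paths in $K$.

  \emph{An innermost disc.}  Consider pairs of descending paths
  $\alpha$ from $x$ and $\beta$ from $y$ that end at a common vertex
  $w$ and are otherwise disjoint.  The two boundary geodesics, cut off
  where they first meet, are one such pair.  Together with $\tau$,
  each pair bounds a closed disc $D\subset D_0$.  Choose the pair for
  which $D$ has the fewest cells.  Then
  \begin{equation}\tag{$*$}
    \text{no interior edge of $D$ descends from a vertex of $\alpha$
      or $\beta$.}
  \end{equation}
  Indeed, such an edge extends to a descending path to $v$.  Since $v$
  is not interior to $D$, this path returns to $\partial D$, and it
  first does so at a lower vertex of $\alpha$ or $\beta$.  This arc
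  cuts $D$ in two, and the piece containing $\tau$ is a smaller disc
  of the same kind.

  \emph{Curvature.}  For an edge $e$ of $\partial D$, let
  $\theta(e)\in\{\frac\pi3,\frac\pi2\}$ be the angle of the cell of
  $D$ containing $e$.  For a vertex $z$ of $\partial D$ with boundary
  edges $e$ and $e'$, put
  \[
    \kappa(e)=\pi-2\theta(e),\qquad
    \kappa(z)=\theta(e)+\theta(e')-\angle z .
  \]
  By \eqref{eq:gb}, the sum of $\kappa$ over all edges and vertices of
  $\partial D$ is at least $2\pi$.  An edge contributes $\frac\pi3$ if
  its cell is a triangle and $0$ if it is a square.  A vertex lying in
  just one cell of $D$, called a \emph{corner}, contributes the angle
  of that cell.  A vertex in two cells contributes $0$, and any other
  vertex contributes at most $-\frac\pi3$.  In particular
  $\kappa(w)\leq\frac\pi2$.

  \emph{The telescoping sum.}  Let $x=a_0,\ldots,a_n=w$ be the
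  vertices of $\alpha$, and let $e_i=a_{i-1}a_i$.  The cell of $D$
  containing $e_i$ has one other edge leaving $a_{i-1}$ and one other
  edge leaving $a_i$.  Let $p_i$ and $q_i$, respectively, be the
  changes in height along them.  By $(*)$ we have $p_i\geq0$.  In a
  triangle these two edges have the same far end, so $q_i=p_i+1$.  In
  a square their far ends are adjacent, so $q_i\geq p_i$.  Hence
  \[
    0\leq p_i\leq q_i\leq 1
    \qquad\text{and}\qquad
    \kappa(e_i)\leq\tfrac\pi3(q_i-p_i).
  \]
  For $0<i<n$ the vertex $a_i$ is not a corner, as that would make
  $q_i=-1$.  If it lies in two cells then $p_{i+1}=q_i$, and otherwise
  $\kappa(a_i)\leq-\frac\pi3$.  Either way
  $\kappa(a_i)\leq\frac\pi3(p_{i+1}-q_i)$.  Writing $\kappa(\alpha)$
  for the sum over the edges and inner vertices of $\alpha$, we obtain
  \begin{equation}\label{eq:side}
    \kappa(\alpha)\leq\tfrac\pi3(q_n-p_1)\leq\tfrac\pi3(1-p_1)
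    \leq\tfrac\pi3 .
  \end{equation}
  The same reasoning applies to $\beta$.

  \emph{Part \textup{(a)}.}  The paths $\alpha$ and $\beta$ and the
  vertex $w$ contribute at most $\frac{7\pi}6$, so
  $\kappa(x)+\kappa(xy)+\kappa(y)\geq\frac{5\pi}6$.  If $x$ or $y$
  were not a corner, this sum would be at most
  $\pi-\theta(xy)\leq\frac{2\pi}3$.  So both are corners.  The cell on
  $xy$ therefore contains the first edges of $\alpha$ and $\beta$, and
  its image is below $xy$.

  \emph{Part \textup{(b)}.}  Put
  $A=\kappa(ux)+\kappa(x)+\kappa(\alpha)$, and define $B$ in the same
  way from $y$ and $\beta$.  If $x$ is a corner then $p_1=1$, and
  \eqref{eq:side} gives $A\leq\pi-\theta(ux)$.  Otherwise
  $A\leq\kappa(ux)+\frac\pi3$.  Thus $A\leq\frac{2\pi}3$, and likewise
  $B\leq\frac{2\pi}3$.  Since $A+B+\kappa(u)\geq\frac{3\pi}2$, we have
  $\kappa(u)>0$, so $u$ is a corner.  Suppose that its cell is a
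  square.  If neither $x$ nor $y$ were a corner, we would have
  $A+B+\kappa(u)\leq\frac\pi3+\frac\pi3+\frac\pi2<\frac{3\pi}2$.  So
  the square contains the first edge of $\alpha$ or of $\beta$, and
  its fourth vertex has height $h(u)-2$.
\end{proof}

\section{Gersten-Short geodesics}\label{sec:gs}

The first main theorem now follows from the absence of short cycles in
links.

\begin{proof}[Proof of Theorem~\ref{thm:first}]
  Measure heights from $v$.  By Proposition~\ref{prop:descent}(b), the
  descending edges at a vertex are pairwise adjacent in its link.
  Hence there are at most two of them, and two of them lie in exactly
  one cell.  Also, a level edge $xy$ has exactly one cell below it.
  Indeed, two such cells would contain descending edges $xx'$ and
  $xx''$ that are equal or adjacent in the link of $x$, and together
  with $xy$ these would give a cycle with two or three edges.

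  Suppose that $u$ has two descending edges $ux$ and $uy$.  We want a
  move that starts at $u$ and has descending sides.  It must begin
  with the cell containing $ux$ and $uy$.  If this cell is a square,
  then it is such a move by Proposition~\ref{prop:descent}(b).  If it
  is a triangle, then $xy$ is level and the move must continue with
  the cell below $xy$.  If that is a square, its opposite edge is
  level and the move must continue with the cell below that edge, and
  so on.  Heights decrease, so we eventually reach a triangle.  This
  builds the required move, and every cell in it was forced.
\end{proof}

\begin{defn}[Gersten-Short geodesics]
  For $u\neq v$, the \emph{first step} from $u$ to $v$ is the common
  first edge of all geodesics from $u$ to $v$ if there is one, and
  otherwise it is the move given by Theorem~\ref{thm:first}.  An edge
  counts as its own side.  Put $u_0=u$, and while $u_i\neq v$ let
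  $u_{i+1}$ be the end of the first step $S_i$ from $u_i$ to $v$.  The
  $u_i$ are the \emph{choke points} of the pair $(u,v)$, and the $S_i$
  are its \emph{steps}.  A \emph{Gersten-Short geodesic} from $u$ to
  $v$ follows one side of each step in turn
  \cite[Definition~7.4]{LeMc12}.
\end{defn}

The property that drives the rest of the article is almost part of the
definition.

\begin{lem}[Subpaths]\label{lem:subpaths}
  If $u_i$ and $u_j$ are choke points of $(u,v)$ with $i<j$, then the
  steps of $(u_i,u_j)$ are $S_i,\ldots,S_{j-1}$.
\end{lem}

\begin{proof}
  Let $i\leq m<j$.  Every geodesic from $u_m$ to $u_j$ extends to a
  geodesic to $v$, so its first edge begins a side of $S_m$.
  Conversely, every side of $S_m$ begins a geodesic from $u_m$ to
  $u_j$.  Hence $S_m$ is the first step from $u_m$ to $u_j$.
\end{proof}

\section{Geodesics in flats}\label{sec:flats}

A \emph{triangle-square flat} $F$ is a triangle-square complex
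isometric to $\R^2$, in other words an edge-to-edge tiling.  In this
section we view its geodesics as graphs of functions and show that the
canonical ones are ordered by their endpoints.  Periodicity is not yet
needed.

\begin{defn}[Rightward paths]
  Any two edge directions in $F$ differ by a multiple of $\frac\pi6$.
  We say that $F$ is in \emph{standard position} when it has been
  rotated so that they are all odd multiples of $\frac\pi{12}$.  An
  edge is then \emph{shallow} if its slope lies in $[-1,1]$ and
  \emph{steep} otherwise.  Each triangle has exactly one steep edge.
  A path is \emph{rightward} if it uses only shallow edges and crosses
  them from left to right, that is, in the four directions
  $\pm\frac\pi{12}$ and $\pm\frac\pi4$.  A pair of vertices $(u,v)$ is
  \emph{rightward} if there is a rightward path, possibly trivial,
  from $u$ to $v$.
\end{defn}

The next lemma uses a height function of the kind familiar from tiling
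theory \cite{Th90}.

\begin{lem}[Rightward geodesics]\label{lem:rightward}
  If $(u,v)$ is rightward, then the geodesics from $u$ to $v$ are
  exactly the rightward paths from $u$ to $v$.
\end{lem}

\begin{proof}
  Give a shallow edge weight $1$ when it is crossed to the right and
  $-1$ when it is crossed to the left, and give steep edges weight
  $0$.  Around a square, opposite edges cancel.  Around a triangle,
  the weights are $1$, $-1$ and $0$.  Hence all paths from $u$ to $v$
  have the same total weight.  The length of a path is at least its
  weight, with equality iff the path is rightward.
\end{proof}

Every pair is rightward in some position.  The proof is a sweep, as
for angle-monotone paths in triangulations \cite{DFG15,LuOR17},
arranged so that it handles two neighboring pairs at once.

\begin{lem}[Common position]\label{lem:position}
  For every vertex $u$ and edge $vv'$ of $F$ there is a standard
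  position in which $(u,v)$ and $(u,v')$ are both rightward.  After a
  half-turn, $(v,u)$ and $(v',u)$ are both rightward.
\end{lem}

\begin{proof}
  Number the twelve possible edge directions counterclockwise by
  $\Z/12\Z$.  A \emph{$j$-line} is a bi-infinite directed edge path
  using only the directions $j-1$, $j$ and $j+1$.  No cell has an
  angle greater than $\frac\pi2$, so at each vertex at least one of
  any three consecutive directions is taken by an outgoing edge.  Thus
  every vertex lies on a $j$-line for every $j$.  Choose $j$-lines
  $\ell_j$ through $u$ for $0\leq j\leq6$, with $\ell_6$ the reverse
  of $\ell_0$.  Each $\ell_j$ divides the plane into closed left and
  right sides, one of which contains the edge $vv'$.  We may choose
  the numbering so that $vv'$ is on the left of $\ell_0$, and hence on
  the right of $\ell_6$.  Then for some $j$ it is on the left of
  $\ell_j$ and on the right of $\ell_{j+1}$.

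  Rotate $F$ so that $j-1,\ldots,j+2$ are the four rightward
  directions.  All $j$-lines and $(j+1)$-lines are now graphs of
  functions on $\R$, and $v$ lies on or above $\ell_j$ and on or below
  $\ell_{j+1}$.  Starting at $v$, follow a $j$-line forwards or
  backwards towards the vertical line through $u$.  Since $\ell_j$ and
  $\ell_{j+1}$ meet at $u$, we hit one of them by the time we arrive,
  and we first do so at a vertex.  Follow it from there to $u$.  This
  shows that $(u,v)$ or $(v,u)$ is rightward, and the same holds for
  $v'$.

  A shallow edge has width at least $1/\sqrt2$, so the adjacent
  vertices $v$ and $v'$ cannot lie strictly on opposite sides of the
  vertical line through $u$.  After a half-turn if necessary, both
  $(u,v)$ and $(u,v')$ are rightward.
\end{proof}

Counting the edges of a rightward path, we see in particular that
\begin{equation}\label{eq:stretch}
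  d(u,v)\leq\sqrt2\,\lVert u-v\rVert
\end{equation}
for all vertices $u$ and $v$ of $F$, where $\lVert\cdot\rVert$ is the
Euclidean norm.

\begin{defn}[Spines]
  The \emph{spine} of $(u,v)$ is the polygonal curve whose
  \emph{segments} join consecutive choke points, as in
  Figure~\ref{fig:moves}.  If $(u,v)$ is rightward, then so are the
  sides of its steps by Lemma~\ref{lem:rightward}, and its spine is
  the graph of a $1$-Lipschitz function on a closed interval.  We
  extend this function by constants on the left and right to a
  $1$-Lipschitz function $f_{u,v}\colon\R\to\R$.
\end{defn}

\begin{prop}[Spines are ordered]\label{prop:order}
  Let $(u,v)$ and $(u',v')$ be rightward in the same standard
  position.  If $u'-u$ and $v'-v$ lie in the upward cone
  $C=\{(z_1,z_2): z_2>\size{z_1}\}$, then $f_{u',v'}\geq f_{u,v}$.
\end{prop}

\begin{proof}
  We first show that the two spines can separate or merge only at
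  common choke points.  Let $\Gamma$ consist of the vertices and
  shallow edges of $F$, and consider a step of either pair.  If it is
  an edge, then it is an edge of $\Gamma$.  If it is a move, then its
  sides lie in $\Gamma$, while its rungs, if any, are parallel to the
  third edge of its first triangle and so are steep.  Thus the move is
  a convex polygon whose interior is a component of
  $\R^2\setminus\Gamma$, and its segment runs through this interior
  from the leftmost vertex to the rightmost.  In both cases the open
  segment lies in an open edge or complementary component of $\Gamma$
  and is determined by it.  Hence, if an interior point of a segment
  of one spine lies on the other spine, the whole segment belongs to
  both.

  Write $f=f_{u,v}$ and $g=f_{u',v'}$, and let $u'-u=(z_1,z_2)$.  Far
  to the left, $g-f=z_2$.  Until both spines have started, one of the
  functions is constant and the other changes by at most $\size{z_1}$,
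  so $g>f$.  Similarly $g>f$ once either spine has ended.  So if $g<f$
  somewhere, then a maximal open interval on which $g<f$ is bounded,
  and both spines extend over its closure.  They separate at a point
  $p$ over its left end and merge at a point $q$ over its right end.
  By the first paragraph, $p$ and $q$ are choke points of both pairs.
  By Lemma~\ref{lem:subpaths}, both spines agree between $p$ and $q$
  with the spine of $(p,q)$, a contradiction.
\end{proof}

\section{Geodesics in periodic flats}\label{sec:periodic}

It remains to apply Proposition~\ref{prop:order} to translates.

\begin{defn}[Periodic flats]
  A flat $F$ is \emph{potentially periodic} if $\Z\times\Z$ acts on it
  cocompactly by cellular isometries.  Their linear parts permute the
  twelve directions, so a finite-index subgroup acts by translations,
  and $F$ is invariant under a lattice $\Lambda\subset\R^2$.  The
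  \emph{covering radius} of $\Lambda$ is the least $R$ such that every
  point of $\R^2$ is within Euclidean distance $R$ of $\Lambda$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
  Let $\alpha$ and $\beta$ be Gersten-Short geodesics from $u$ to $v$
  and from $u'$ to $v'$, where $d(u,u')\leq1$ and $d(v,v')\leq1$.
  Both can be compared with a Gersten-Short geodesic from $u$ to $v'$,
  so it is enough to prove the bound $12R+18$ when $u=u'$ or $v=v'$.
  By Lemma~\ref{lem:position} we may then assume that $(u,v)$ and
  $(u',v')$ are both rightward.  Write $f=f_{u,v}$ and $g=f_{u',v'}$.

  Choose $\lambda=(\lambda_1,\lambda_2)\in\Lambda$ within $R$ of the
  point $(0,2R+2)$.  The vectors $\lambda\pm(u-u')$ and
  $\lambda\pm(v-v')$ are within $R+1$ of this point, so they lie in
  $C$.  The pairs $(u+\lambda,v+\lambda)$ and $(u-\lambda,v-\lambda)$
  are rightward, and their spines are translates of the spine of
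  $(u,v)$.  Two applications of Proposition~\ref{prop:order} give
  \[
    f(s+\lambda_1)-\lambda_2\;\leq\;g(s)\;\leq\;
    f(s-\lambda_1)+\lambda_2
    \qquad\text{for all } s\in\R.
  \]
  As $f$ is $1$-Lipschitz, it follows that
  $\size{f-g}\leq\size{\lambda_1}+\lambda_2\leq4R+2$.

  The passage to synchronous fellow traveling is routine.  The
  endpoints of the two spines differ by at most $1$, so every point of
  the first is within Euclidean distance $4R+3$ of the second.  In any
  step, each vertex is within $1$ of the segment, and each point of
  the segment is within $1$ of a vertex of each side.  Hence every
  vertex $\alpha(i)$, $0\leq i\leq\size{\alpha}$, is within Euclidean
  distance $4R+5$ of a vertex $\beta(j)$, $0\leq j\leq\size{\beta}$.
  By \eqref{eq:stretch}, $d(\alpha(i),\beta(j))\leq m$, where
  $m=6R+8$.  Since $i=d(u,\alpha(i))$ and $j=d(u',\beta(j))$, we have
  $\size{i-j}\leq m+1$, and so $d(\alpha(i),\beta(i))\leq2m+1$.
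  Rounding to the nearest integer gives
  \[
    d(\alpha(t),\beta(t))\leq 2m+2=12R+18
  \]
  for $t\leq\size{\alpha}$.  For larger $t$ the distance is at most
  $2$, because $\size{\beta}\leq\size{\alpha}+1$.
\end{proof}

We close by noting that the linear dependence on $R$ cannot be
improved.  The example is a periodic version of the one in
\cite[Proposition~9.3]{LeMc12}.

\begin{exmp}[Linear growth]
  Start with the Archimedean tiling $3.4.6.4$.  Stretch the sides of
  its hexagons to length $N$, keeping its triangles of side $1$, and
  subdivide the hexagons and rectangles into unit triangles and unit
  squares.  This flat has $R=N+1/\sqrt3$.  Let $u$, $c$, $v$ be
  consecutive vertices of a large hexagon.  By
  Lemma~\ref{lem:rightward}, the steps of $(u,v)$ are $N$ pairs of
  triangles along the straight segment $uv$, which is at distance
  $N/2$ from $c$.  Now consider the path that follows the far side of
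  the rectangle on $uc$, an edge of the small triangle at $c$, and the
  far side of the rectangle on $cv$.  It joins a neighbor of $u$ to a
  neighbor of $v$ using three consecutive directions, so it is
  rightward in two standard positions.  By Lemma~\ref{lem:rightward},
  every geodesic with the same ends uses only these three directions.
  This forces its first $N+1$ edges, and the rest is a straight
  segment.  So the path is the unique geodesic between its ends, and
  hence a Gersten-Short geodesic.  It passes on the far side of $c$,
  and any fellow traveling constant for this flat is therefore at
  least $(N-1)/2$.
\end{exmp}

\end{document}
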